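\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\hh}{\hat h}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\begin{center}
{\bf\LARGE Polynomial bounds for stably integral points\\[2mm] on elliptic curves}\\[.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\addtocounter{section}{-1}
\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $S$ be a finite set of places. A point of $E(K)$ is stably $S$-integral if it is $S$-integral on a semistable model of $E\setminus 0$ over a finite extension. The set $E(K,S)$ of such points is finite by Siegel's theorem. Using the method of Caporaso, Harris and Mazur \cite{chm}, Abramovich \cite{abr} showed that the Lang--Vojta conjecture bounds $\#E(K,S)$ in terms of $K$ and $S$ alone. Pacelli \cite{pac2} made the bound uniform over extensions of bounded degree, and other varieties are treated in \cite{am}, \cite{adt}.

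These arguments do not say how the bound varies with $S$. Another line of work does, at the price of involving the rank $r$, and its bounds are exponential in $s=\#S$ (see \cite{sil2}, \cite{gs}, and recently \cite{amo}). Its goal is Lang's conjectured bound $C(K)^{1+r+s}$, which Hindry and Silverman \cite{hs} deduced from Szpiro's conjecture.

Both the Lang--Vojta conjecture and Szpiro's conjecture follow from Vojta's inequality with truncated counting functions (\S\ref{vojta}), of which a proof was announced this month \cite{oai}. We show that this inequality gives a bound which is uniform in $E$ and is also \emph{polynomial} in $s$ for each rank.

We count a larger set than $E(K,S)$. Let $\calp(E,S)$ be the set of $P\in E(K)$ which do not reduce to the origin at any finite place $v\notin S$ of good reduction. Nothing is required at the bad places. Thus $\calp(E,S)$ contains $E(K,S)$, and also the $S$-integral points of any Weierstrass equation which is minimal outside $S$.

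\begin{thm}[Main theorem]\label{main}
Assume Vojta's inequality. For every $d\ge1$ and $\epsilon>0$ there is a constant $C=C(d,\epsilon)$ with the following property. Let $r,s\ge1$ be integers, let $[K:\Q]\le d$, and let $S$ contain at most $s$ finite places. If $E/K$ is an elliptic curve such that $\calp(E,S)$ generates a group of rank at most $r$, then
$$\#E(K,S)\ \le\ \#\calp(E,S)\ \le\ C\,s\Bigl(1+\frac{\epsilon s}{r}\Bigr)^{r/5}.$$
\end{thm}

Whatever the rank, the right side is at most $Cs\,e^{\epsilon s/5}$. So the bound of \cite{abr} can be taken to depend only on $d$ and $s$, and to be subexponential in $s$. The right side is also at most a constant times $s^{1+r/5}$, which replaces the exponential dependence on $s$ in Lang's conjecture by a polynomial one.

Our second result removes the rank and gives a linear bound with an explicit constant. It applies outside a bounded set of points which does not depend on the choice of the places in $S$.

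\begin{thm}[Linear bound]\label{linear}
Assume Vojta's inequality. For all $d,s\ge 1$ there is an integer $N(d,s)$ with the following property. If $[K:\Q]\le d$ and $E/K$ satisfies $\operatorname{End}_K E=\Z$, then there is a set $\mathcal F\subset E(K)$ of at most $N(d,s)$ points such that
$$\#\bigl(\calp(E,S)\setminus\mathcal F\bigr)\ \le\ \frac{\pi^2}{3}\,s$$
for every $S$ containing at most $s$ finite places.
\end{thm}

The condition on endomorphisms is automatic when $K$ has a real place.

\subsection{Overview}
Section \ref{lattices} is unconditional. It bounds the number of lattice vectors which lie in nearly as many of a given collection of subgroups as their length allows, and it is the source of the exponent $r/5$. In section \ref{legendre} we apply Vojta's inequality to fibered powers of the Legendre family. Sections \ref{denominators} and \ref{correlation} translate the outcome into statements about denominators on an arbitrary elliptic curve. The two theorems are proved in sections \ref{proofmain} and \ref{prooflinear}.

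\subsection{Acknowledgements}
The use of fibered powers and correlation comes from \cite{chm} and \cite{abr}. Vojta's conjecture was applied to the heights of stably integral points by Ih \cite{ih}. The truncated inequality is combined with a correlation argument on powers of $\mathbb P^1$ in \cite{jop}. Silverman \cite{sil3} used the $abc$ conjecture to control the radicals of denominators on elliptic curves. That kernels of reduction have few short vectors is a familiar principle, see \cite{gm}, \cite{hv}. Over function fields, a bound of order $s^{r/2}$ is already in \cite{hs}.

\subsection{Vojta's inequality}\label{vojta}
Heights are absolute and logarithmic. For a number field $F$ put $\delta(F)=\log|\operatorname{Disc}F|/[F:\Q]$.

Let $W$ be a smooth projective variety over a number field $k$, and let $D$ be a reduced normal crossings divisor on $W$. Choose a proper model of $W$ away from a finite set of places. For an algebraic point $z\notin D$ with field $F=k(z)$, put
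$$N^{(1)}(D,z)=\frac1{[F:\Q]}\sum_w\log \mathrm N w.$$
Here $w$ runs over the finite places of $F$, away from the chosen set, at which $z$ meets the closure of $D$.

\medskip
{\bf Vojta's inequality.} \emph{Let $\mathcal L$ be a big line bundle on $W$, let $\eta>0$ and $d\ge1$. There are a proper closed subset $Z\supset D$ and a constant $C$ such that
$$h_{K_W+D}(z)\le N^{(1)}(D,z)+\delta(k(z))+\eta\,h_{\mathcal L}(z)+C$$
for all $z\notin Z$ with $[k(z):k]\le d$.}
\medskip

This is conjecture 2.3 of \cite{vojta}. It is asserted as Theorem A of \cite{oai}, which we quote from \cite[Theorem 2.2]{jop}. We have not verified that proof, so we state our results as implications. Granting it, they are unconditional.

\subsection{How fast should the bound grow with $S$?}
Some power of $s$ is unavoidable. A fixed curve of rank $r\ge1$ has $\gg T^{r/2}$ nonzero points of height at most $T$, and each has $O(T)$ primes in its denominator. Hence $\#E(K,S)\gg s^{r/(r+2)}$ for suitable $S$. The natural guess is the following.

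\medskip
{\bf Open problem:} Show that $\#\calp(E,S)\le C(d)\,s$ for all $E$.
\medskip

We do not prove this, nor a polynomial bound whose exponent is independent of the rank. We obtain the linear bound in rank one (lemma \ref{poly}), and in any rank in the weaker sense of theorem \ref{linear}. Theorem \ref{main} also gives:

\begin{cor}
Assume Vojta's inequality. In any family of elliptic curves of bounded rank over fields of bounded degree, $\#E(K,S)$ is bounded by a single polynomial in $\#S$.
\end{cor}

\section{Vectors lying in many subgroups}\label{lattices}

In this section $\Lambda$ is a discrete subgroup of Euclidean space $\mathbb R^r$. Suppose that all nonzero vectors of a subgroup $M$ satisfy $|Q|^2\ge\tau>0$. Then for every $T>0$,
\begin{equation}\label{pack}
\#\{Q\in M:\ 0<|Q|^2\le T\}\le(9T/\tau)^{r/2}.
\end{equation}
Indeed the set is empty if $T<\tau$, and otherwise a comparison of volumes of balls gives the bound $(1+2\sqrt{T/\tau})^r$.

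The idea of the next lemma is to intersect the given subgroups at random. A vector lying in many of them has a good chance to survive, while the shortest surviving vector grows quickly.

\begin{lem}\label{equal}
Let $\Lambda_1,\dots,\Lambda_\sigma$ be subgroups of $\Lambda$, and put $m(Q)=\#\{i:Q\in\Lambda_i\}$. Assume $m(Q)\le|Q|^2$ for all $Q\ne0$. Let $k,n,a$ be positive integers with $kn\le r/2$ and $k\le a\le\sigma$, and let $X\ge1$. Then the number $N$ of $P\neq0$ with $m(P)\ge a$ and $|P|^2\le Xa$ satisfies
$$N\le 6^{rn}X^{r/2}(\sigma/k)^{\gamma},\qquad \gamma=\frac r2\Bigl(\frac r{r+2k}\Bigr)^{n-1}.$$
\end{lem}

{\bf Proof:} Choose $k$-element subsets $U_1,\dots,U_n$ of $\{1,\dots,\sigma\}$ independently and uniformly at random. Let $M_j$ be the intersection of the $\Lambda_i$ with $i\in U_1\cup\dots\cup U_j$. Put
$$z_j=\sigma\big/\min\{|Q|^2:\ 0\ne Q\in M_j\},$$
with $z_j=0$ if $M_j=0$. Every vector of $M_1$ has $m(Q)\ge k$, so $z_1\le\sigma/k$.

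A given $Q\neq0$ lies in all the $\Lambda_i$, $i\in U_j$, with probability $\binom{m(Q)}k/\binom\sigma k$. This is at most $(|Q|^2/\sigma)^k$, and it is at least $(a/e\sigma)^k$ if $m(Q)\ge a$. We count the expected number of our vectors $P$ which lie in $M_n$ and use (\ref{pack}):
$$N\Bigl(\frac a{e\sigma}\Bigr)^{kn}\le \Bigl(\frac{9Xa}\sigma\Bigr)^{r/2}\,\mathbf E\bigl[z_n^{r/2}\bigr].$$
Since $kn\le r/2$ and $9e<36$, it follows that
\begin{equation}\label{first}
N\le 6^rX^{r/2}\,\mathbf E\bigl[z_n^{r/2}\bigr].
\end{equation}

Now condition on $U_1,\dots,U_j$, and let $t>0$. If $z_{j+1}\ge t$, some nonzero $Q\in M_j$ with $|Q|^2\le\sigma/t$ lies in $M_{j+1}$. There are at most $(9z_j/t)^{r/2}$ such $Q$, and each survives with probability at most $t^{-k}$. With $\beta=r/(r+2k)$ and $t_0=(9z_j)^\beta$, this gives
$$\Pr[z_{j+1}\ge t]\le(t_0/t)^{r/2+k}.$$
For $0<u\le r/2$ we integrate against $ut^{u-1}dt$, using the trivial bound $1$ for $t\le t_0$:
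$$\mathbf E\bigl[z_{j+1}^u\mid U_1,\dots,U_j\bigr]\le t_0^u\Bigl(1+\frac u{r/2+k-u}\Bigr)\le 6^rz_j^{\beta u}.$$
Applying this $n-1$ times yields $\mathbf E[z_n^{r/2}]\le6^{r(n-1)}(\sigma/k)^\gamma$. We conclude by (\ref{first}). \qed

\medskip
In the application the subgroups carry weights of very different sizes.

\begin{lem}\label{weighted}
Let $\Lambda_1,\dots,\Lambda_\sigma$ be subgroups of $\Lambda$, where $\sigma\ge r$, and let $\ell_1,\dots,\ell_\sigma>0$. Put $f(Q)=\sum_{i:\,Q\in\Lambda_i}\ell_i$, and assume $f(Q)\le|Q|^2$ for all $Q\ne0$. Then for $c\ge1$,
$$\#\{P\ne0:\ |P|^2\le cf(P)\}\le C^r(\sigma/r)^{1+0.195r},$$
where $C$ depends only on $c$. If $r=1$, the number is at most $4c\sigma$.
\end{lem}

{\bf Proof:} Suppose $r=1$. A generator $R$ of a nonzero $\Lambda_i$ has $|R|^2\ge\ell_i$. So the number in question is at most
$$c\sum_i\ \sum_{0\ne P\in\Lambda_i}\frac{\ell_i}{|P|^2}\le \frac{\pi^2}3c\sigma .$$

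Suppose $r\ge2$. Put $k=\max(1,\lfloor r/100\rfloor)$, $\nu=r/2k$ and $n=\lfloor\nu\rfloor$. Then $1\le n<100$ and $k\ge r/200$. Since $(1+1/\nu)^{\nu+1/2}\ge e$, the exponent in lemma \ref{equal} satisfies
$$\gamma\le\frac r{2e}\Bigl(1+\frac1\nu\Bigr)^{\nu-n+3/2}.$$
For $r=2$ we have $\gamma=1$. For $k=1$ and $r\ge3$ we have $\nu-n\le1/2$, so $\gamma\le(\nu+2+1/\nu)/e<1+r/2e$. For $k\ge2$ we have $\nu\ge50$, so $\gamma\le(1.02)^{5/2}r/2e<0.194r$. Thus $\gamma$ and $k$ are both at most $\gamma_0=1+0.194r$.

Put $Y=\sigma/k\ge1$ and $b=4+\log_2Y$. Take $P\ne0$ with $|P|^2\le cf(P)$, and consider the indices $i$ with $P\in\Lambda_i$. Those with $\ell_i\le f(P)/2\sigma$ have total weight at most $f(P)/2$. We divide the others into at most $b$ classes. One class consists of those with $\ell_i>f(P)/k$, and has fewer than $k$ elements. The rest are sorted by the interval $[2^j,2^{j+1})$, $j\in\Z$, containing $\ell_i$. Some class $V$ then has total weight
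$$\ell(V)\ge f(P)/2b\ge|P|^2/2cb.$$

Case 1: $\#V\le k$. The nonzero vectors of $\bigcap_{i\in V}\Lambda_i$ satisfy $|Q|^2\ge\ell(V)$. By (\ref{pack}) each $V$ accounts for at most $(18cb)^{r/2}$ vectors $P$, and there are at most $(eY)^k$ such sets $V$.

Case 2: $\#V>k$. Then $V$ belongs to an interval $[2^j,2^{j+1})$. Let $\sigma_j$ be the number of all indices with weight in this interval, and let $m_j(Q)$ count those for which $Q\in\Lambda_i$. We have
$$m_j(Q)\le2^{-j}|Q|^2\quad(Q\ne0),\qquad 2^{-j}|P|^2\le4cb\,m_j(P).$$
One of at most $b$ numbers $a\in\{k,2k,4k,\dots\}$ satisfies $a\le m_j(P)<2a$. Apply lemma \ref{equal} to the rescaled norm, with $X=8cb$. Since $\gamma_0\ge1$, the number of $P$ in this case is at most
$$b\,6^{100r}(8cb)^{r/2}\sum_j(\sigma_j/k)^{\gamma_0}\le b\,6^{100r}(8cb)^{r/2}Y^{\gamma_0}.$$

The two cases together give at most $(C_1b)^rY^{\gamma_0}$, with $C_1$ depending only on $c$. The lemma follows, because $b\ll Y^{0.001}$ and $Y\le200\sigma/r$. \qed

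\section{Fibered powers of the Legendre family}\label{legendre}

\emph{From now on we assume Vojta's inequality.} For algebraic $\lambda\ne0,1$ let $E_\lambda$ be the curve $y^2=x(x-1)(x-\lambda)$. For a point $P\ne0$ put
$$H(P)=\tfrac12\,h(1:x(P):\lambda).$$
Let $\hh$ be the canonical height attached to the divisor $(0)$. The standard comparison of $\hh$ with $\frac12h(x)$ (see \cite{zimmer}) gives an absolute constant $c_0$ with
\begin{equation}\label{compare}
|\hh(P)-H(P)|\le c_0(1+h(\lambda)).
\end{equation}

Call a finite place of a field containing $\lambda$ \emph{good} if it is odd and $\lambda$, $\lambda-1$ are units there. Let $z=(\lambda,P_1,\dots,P_n)$ with $P_i\in E_\lambda\setminus0$, and let $F=\Q(z)$. We put
$$N(z)=\frac1{[F:\Q]}\sum_w\log\mathrm Nw,$$
where $w$ runs over the good places of $F$ at which some $x(P_i)$ is not integral.

\begin{prp}\label{power}
Given $d,n\ge1$ and $\eta>0$, there are $J$ and $C$ with the following property. For each $\lambda$ of degree at most $d$ there is a nonzero polynomial $G_\lambda$ in $n$ variables, of degree at most $J$, such that
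\begin{equation}\label{ineq}
(1-\eta)\sum_{i=1}^nH(P_i)\le N(z)+3h(\lambda)+\delta(\Q(z))+C
\end{equation}
whenever $[\Q(z):\Q]\le d$ and $G_\lambda(x(P_1),\dots,x(P_n))\ne0$.
\end{prp}

What matters is that the coefficients of $h(\lambda)$ and $\delta$ do not grow with $n$.

\medskip
{\bf Proof:} The tuples $z$ form a smooth affine variety $W_0$ of dimension $n+1$, with coordinates $\lambda,x_i,y_i$. Choose a smooth projective compactification $W$ with normal crossings boundary $D$, such that the maps $(1:x_i:\lambda)$ extend to morphisms $\phi_i:W\to\mathbb P^2$. The product of the $\phi_i$ is generically finite, so $\mathcal L=\bigotimes\phi_i^*\mathcal O(1)$ is big. We have $h_{\mathcal L}(z)=2\sum H(P_i)+O(1)$.

We claim that $2(K_W+D)-\mathcal L$ is linearly equivalent to an effective divisor supported on $D$. The form
$$\omega=d\log\frac{\lambda-1}\lambda\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_n}{y_n}$$
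has no zeros or poles on $W_0$. Let $Y$ be a component of $D$, and let $|\cdot|$ be the absolute value defined by $\ord_Y$. Choose $e_i\in\{0,1,\lambda\}$ with $|x_i-e_i|$ minimal, and put $g_i=(x_i-e_i)/y_i$. Then $dx_i/y_i\equiv g_i\,d\log(x_i-e_i)$ modulo $d\lambda$, and
$$|g_i|^{-2}\ge\max(|x_i|,|x_i-1|,|x_i-\lambda|)=\max(1,|x_i|,|\lambda|).$$
A wedge product of forms $d\log u$ has at most a simple pole along $Y$. Hence
$$2(\ord_Y\omega+1)\ge-\sum_i\min(0,\ord_Yx_i,\ord_Y\lambda).$$
The right side is the coefficient of $Y$ in the pullback of the lines at infinity, which represents $\mathcal L$ and is supported on $D$. This proves the claim. Thus $h_{K_W+D}(z)\ge\sum H(P_i)-O(1)$ on $W_0$.

Away from finitely many primes, $z$ meets $D$ only at places which are not good and at places where some $x_i$ is not integral. The former contribute at most $h(\lambda)+h(1/\lambda)+h(1/(\lambda-1))$. So $N^{(1)}(D,z)\le N(z)+3h(\lambda)+O(1)$.

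Vojta's inequality now gives (\ref{ineq}) outside a proper closed subset of $W_0$. This subset lies in the zero set of a nonzero polynomial $G(\lambda,x_1,\dots,x_n)$. We take $G_\lambda=G(\lambda,\cdot)$, which is nonzero for all but finitely many $\lambda$.

For each remaining $\lambda$, apply Vojta's inequality over $\Q(\lambda)$ to $W=E_\lambda^n$, $D=\sum\mathrm{pr}_i^*(0)$ and $\mathcal L=\mathcal O(D)$. Here $h_{K_W+D}=\sum H(P_i)+O(1)$, and we conclude in the same way. \qed

\section{Denominators}\label{denominators}

For the rest of the paper $E$ is an elliptic curve over a field $K$ of degree at most $d$. Choose an extension $L/K$ of degree at most $12$ and an isomorphism $E_L\simeq E_\lambda$. This defines $x(P)$ and $H(P)$ for nonzero $P\in E(K)$. By Northcott's theorem, the number of $P$ with $H(P)\le M$ is bounded in terms of $d$ and $M$.

We truncate denominators at the level of the residue characteristic, since this is compatible with change of field.

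\begin{dfn}
A \emph{layer} is a pair $\alpha=(v,j)$, where $v$ is a place of $K$ of good reduction for $E$ with odd residue characteristic $p$, and $1\le j\le\ord_v(p)$. Its \emph{weight} is $\log\mathrm Nv/[K:\Q]$. We let $\Gamma_\alpha\subset E(K)$ be the kernel of reduction modulo $v^j$.
\end{dfn}

Write $\mu(A)$ for the total weight of a set of layers $A$. For $P\ne0$ put
$$A(P)=\{\alpha:P\in\Gamma_\alpha\},\qquad\rho(P)=\mu(A(P)).$$
Over $\Q$, the number $\rho(P)$ is the logarithm of the product of the odd primes of good reduction in the denominator of $P$. If $P\in\calp(E,S)$, then $A(P)$ consists of layers over $S$, and there are at most $ds$ such layers.

\begin{lem}\label{local}
\begin{enumerate}
\item For $P\ne0$ we have $\rho(P)\le H(P)-h(\lambda)/2$.
\item Let $z=(\lambda,P_1,\dots,P_n)$ with $P_i\in E(K)\setminus0$, and let $R\in E(K)$ with $12R\ne0$. Then
$$N(z)\le\mu\Bigl(\bigcup_iA(P_i)\Bigr)+c\,(1+H(R)),$$
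where $c$ depends only on $d$.
\end{enumerate}
\end{lem}

{\bf Proof:} For a place $w$ of $L$ over $p$, normalize $|p|_w=1/p$. Put $n_w=[L_w:\Q_p]/[L:\Q]$ and $t_w(P)=\frac12\log^+|x(P)|_w$. From the definition of $H$,
\begin{equation}\label{sumt}
\sum_{w\text{ good}}n_wt_w(P)\le H(P)-h(\lambda)/2.
\end{equation}
Suppose $w$ lies over an odd place $v$ of good reduction for $E$. The $j$-invariant is integral there, so $w$ is good, and the Legendre equation gives the smooth model of $E$ at $w$. Hence $t_w(P)=k\log p/\ord_v(p)$, where $k\ge0$ is maximal with $P\equiv0$ modulo $v^k$. Summing over these $w$, we find
\begin{equation}\label{mu}
\mu\Bigl(\bigcup_iA(P_i)\Bigr)=\sum_wn_w\min\bigl(\log p,\ \max_it_w(P_i)\bigr).
\end{equation}
Together with (\ref{sumt}) this proves part 1.

At a good place of $\Q(z)$, a pole of $x(P_i)$ has order at least two. So $N(z)$ is at most the sum in (\ref{mu}) extended over \emph{all} good places of $L$. It remains to estimate the terms where $w$ is good but lies over a place $v$ of bad reduction.

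The reduction at such a $v$ is additive. The component group has order at most $4$, so $12R$ lies in the identity component of the N\'eron model. By the N\'eron mapping property this component maps to the smooth model at $w$, and its special fiber $\mathbb G_a$ goes to the origin. Therefore $t_w(12R)\ge(\log p)/12d$. By (\ref{sumt}), the extra terms contribute at most $12d\,H(12R)$. This is at most $c(1+H(R))$ by (\ref{compare}) and the inequality $h(\lambda)\le2H(R)$. \qed

\section{Correlation of points with deficient denominators}\label{correlation}

For a tuple $b=(P_1,\dots,P_g)$ of nonzero points write $H(b)=\sum H(P_i)$, $A(b)=\bigcup A(P_i)$ and $x(b)=(x(P_1),\dots,x(P_g))$.

\begin{prp}[Compare \cite{abr}, lemma 1]\label{corr}
Let $0<\theta<1$ and $g\in\{1,2\}$. Let $B$ be a set of $g$-tuples of points of $E(K)\setminus E[12]$. Suppose there is a set $U$ of layers such that
$$\mu(A(b)\setminus U)\le(1-\theta)H(b)\quad\text{and}\quad\mu(U)\le H(b)/\theta\qquad\text{for all }b\in B.$$
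Then $x(B)$ lies in the zero set of a nonzero polynomial whose degree is bounded in terms of $d$ and $\theta$. In particular, if $g=1$ then $\#B$ is bounded in terms of $d$ and $\theta$.
\end{prp}

{\bf Proof:} Let $M\ge1$ be a constant depending on $d$ and $\theta$, to be chosen below. The tuples with $H(b)<M$ are bounded in number, so we may discard them. List the others as $b_1,b_2,\dots$ in order of increasing $H$.

The fields $F_k=\Q(\lambda,b_1,\dots,b_k)$ form an increasing chain inside $L$, which grows at most $\log_2(12d)$ times. Cut the list into blocks on which $F_k$ is constant. The number of blocks is bounded, so it suffices to treat one of them. Let $b_k$ be its first element.

The field $F_k$ is generated by $\lambda$ and the coordinates of those $b_i$, $i\le k$, at which the chain grows. A bounded integer combination $\xi$ of these generators is a primitive element, and $h(\xi)\ll_dH(b_k)$. For $\xi$ of degree $m$ one has $\delta(\Q(\xi))\le(2m-2)h(\xi)+\log m$ (see \cite{sil1}). Hence $\delta(F)\le\delta(F_k)\ll_dH(b_k)$ for every subfield $F\subset F_k$.

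Take any $n$ elements of the block, with repetitions allowed. Together with $\lambda$ they form a tuple $z$ with $gn$ points. Let $T\ge nH(b_k)$ be the sum of the values of $H$ at these points. Apply lemma \ref{local}(2), with $R$ an entry of $b_k$. Using the hypothesis on $U$, we get
$$N(z)+3h(\lambda)+\delta(\Q(z))\le(1-\theta)T+(c_1+1/\theta)H(b_k),$$
where $c_1$ depends only on $d$.

Now fix $n\ge4(c_1+1/\theta)/\theta$. Let $J$, $C$ and $G_\lambda$ be given by proposition \ref{power} for degree $12d$, for $gn$ points and for $\eta=\theta/4$. Choose $M\ge4C/\theta$. The right side of (\ref{ineq}) is then at most $(1-\theta/2)T$, while the left side is $(1-\theta/4)T$. So (\ref{ineq}) fails for every such $z$.

Thus $G_\lambda$ vanishes on $Y^n$, where $Y$ is the image of the block under $x$. If no nonzero polynomial of degree at most $J$ vanished on $Y$, then treating the $n$ groups of variables one at a time would give $G_\lambda=0$. This is a contradiction. \qed

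\begin{dfn}
A point $P\in E(K)$ is \emph{$\theta$-regular} if $\hh(P)\ge1/\theta$, and both $H(P)$ and $\rho(P)$ differ from $\hh(P)$ by at most $\theta\hh(P)$.
\end{dfn}

\begin{cor}\label{regular}
\begin{enumerate}
\item The number of points of $E(K)$ which are not $\theta$-regular is bounded in terms of $d$ and $\theta$.
\item There is $C_0=C_0(d)\ge1$ such that $\#E(K)_{tors}\le C_0$, and $\rho(Q)\le C_0\hh(Q)$ for every $Q\in E(K)$ of infinite order.
\end{enumerate}
\end{cor}

{\bf Proof:} Let $\theta'>0$ be small. By Northcott's theorem and proposition \ref{corr} with $U=\emptyset$, all but a bounded number of points satisfy $H(P)\ge1/\theta'$ and $\rho(P)\ge(1-\theta')H(P)$. For these points lemma \ref{local}(1) gives $\rho(P)\le H(P)$ and $h(\lambda)\le2\theta'H(P)$. Then $|\hh(P)-H(P)|\le3c_0\theta'H(P)$ by (\ref{compare}), and part 1 follows.

Let $m$ bound the number of points which are not $\frac12$-regular. These include the torsion points. If $Q$ has infinite order, some $kQ$ with $1\le k\le m+1$ is $\frac12$-regular. Hence $\rho(Q)\le\rho(kQ)\le\frac32(m+1)^2\hh(Q)$. \qed

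\section{The main theorem}\label{proofmain}

{\bf Proof of theorem \ref{main}:} We combine the two lemmas below. Let $C_2$ be the constant of lemma \ref{poly}. Choose $M\ge1$, depending on $d$ and $\epsilon$, such that $C_2u^{0.195}\le(\epsilon u)^{1/5}$ for all $u\ge M$.

If $s/r\ge M$, lemma \ref{poly} gives $\#\calp(E,S)\le s(\epsilon s/r)^{r/5}$. If $s/r<M$, concavity of the logarithm gives
$$(1+\epsilon s/r)^{r/5}\ge e^{\epsilon's},\qquad\epsilon'=\frac{\log(1+\epsilon M)}{5M},$$
and we apply lemma \ref{subexp} with $\epsilon'$. \qed

\begin{lem}\label{poly}
In the situation of theorem \ref{main}, assume $s\ge r$. Then
$$\#\calp(E,S)\le C_2^r\,(s/r)^{1+0.195r},$$
where $C_2$ depends only on $d$. If $r=1$, then $\#\calp(E,S)\le C_2s$.
\end{lem}

{\bf Proof:} Let $\Gamma$ be the group generated by $\calp(E,S)$, and let $\Lambda=\Gamma/\Gamma_{tors}$. With the norm $|Q|^2=C_0^3\hh(Q)$, it embeds as a discrete subgroup of $\mathbb R^r$. For each layer $\alpha$ over $S$ let $\Lambda_\alpha$ be the image of $\Gamma\cap\Gamma_\alpha$, with the weight of $\alpha$. By adding zero subgroups we may assume that there are exactly $ds$ subgroups. Define $f$ as in lemma \ref{weighted}.

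Let $t=\#\Gamma_{tors}\le C_0$, and let $Q\in\Gamma$ have infinite order. If the class of $Q$ lies in $\Lambda_\alpha$, then $tQ\in\Gamma_\alpha$. By corollary \ref{regular}(2),
$$f(Q)\le\rho(tQ)\le C_0t^2\hh(Q)\le|Q|^2.$$
On the other hand, a $\frac12$-regular point $P\in\calp(E,S)$ has $f(P)\ge\rho(P)\ge\hh(P)/2$, so $|P|^2\le2C_0^3f(P)$. The number of other points is bounded in terms of $d$, and the map $\Gamma\to\Lambda$ is at most $C_0$ to one. Both assertions now follow from lemma \ref{weighted}. \qed

\begin{lem}\label{subexp}
For every $\epsilon>0$ we have $\#\calp(E,S)\le C(d,\epsilon)\,e^{\epsilon s}$.
\end{lem}

{\bf Proof:} Let $0<\theta<1$. For $P\in\calp(E,S)\setminus E[12]$, let $U(P)$ consist of the $\lceil\theta\,\#A(P)\rceil$ heaviest layers in $A(P)$. Then
$$\mu(A(P)\setminus U(P))\le(1-\theta)\rho(P)\le(1-\theta)H(P),\qquad\mu(U(P))\le H(P).$$
By proposition \ref{corr}, the number of points with a given $U(P)$ is bounded in terms of $d$ and $\theta$. The number of possible sets $U(P)$ is at most $\sum_{j\le\theta ds+1}\binom{ds}j$. This is $O(e^{\epsilon s})$ once $\theta$ is small in terms of $d$ and $\epsilon$. \qed

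\section{The linear bound}\label{prooflinear}

In this section $\operatorname{End}_KE=\Z$. We first show that independent points rarely share a fixed proportion of their denominators. We use Pacelli's theorem \cite{pac1}: if Lang's conjecture on varieties of general type holds, then the number of $K$-points on a smooth curve of genus $g\ge2$ is bounded in terms of $g$ and $[K:\Q]$. Lang's conjecture follows from Vojta's inequality with $D=0$.

\begin{lem}\label{gcd}
Let $0<\theta<1$. The number of pairs $(P,Q)$ of linearly independent points of $E(K)$ with
$$\mu\bigl(A(P)\cap A(Q)\bigr)\ge\theta\bigl(H(P)+H(Q)\bigr)$$
is bounded in terms of $d$ and $\theta$.
\end{lem}

{\bf Proof:} Here ``bounded'' means bounded in terms of $d$ and $\theta$. We discard the pairs with $H(P)+H(Q)<1$, which are bounded in number.

Each pair satisfies $\mu(A(P)\cup A(Q))\le(1-\theta)(H(P)+H(Q))$. By proposition \ref{corr} with $g=2$ and $U=\emptyset$, the pairs lie on a curve in $E\times E$ of bounded degree with respect to $0\times E+E\times0$. The number of its geometric components is bounded. By the Hodge index theorem, so are their arithmetic genera and their intersection numbers with their conjugates. Let $Y$ be one component.

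If $Y$ is not defined over $K$, its $K$-points lie in its intersection with a conjugate. If it is defined over $K$ and has geometric genus at least $2$, we apply Pacelli's theorem to its normalization and add the singular points. In both cases the number of $K$-points is bounded.

There remains the case where $Y$ is defined over $K$ and is a translate of an elliptic curve. Suppose it contains one of our pairs. Choose such a pair $(P_0,Q_0)$ with $T_0=H(P_0)+H(Q_0)$ minimal. Since $\operatorname{End}_KE=\Z$, the curve $Y$ has an equation
$$aP+bQ=R,\qquad R=aP_0+bQ_0,$$
with coprime integers $a,b$. Its degree is $a^2+b^2$, so $a$ and $b$ are bounded. By independence $R\ne0$, and by (\ref{compare}) we have $\mu(A(R))\le H(R)\le cT_0$ with $c\ge1$ bounded.

For each of our pairs on $Y$ we have $A(P)\cap A(Q)\subset A(R)$ and $H(P)\ge\rho(P)\ge\theta T_0$. Therefore
$$\mu(A(P)\setminus A(R))\le(1-\theta)H(P),\qquad\mu(A(R))\le(c/\theta)H(P).$$
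Proposition \ref{corr}, with $g=1$, $U=A(R)$ and $\theta/c$ in place of $\theta$, bounds the number of possible $P$. The same argument applies to $Q$. \qed

\medskip
{\bf Proof of theorem \ref{linear}:} Choose $0<\theta<1/(s+1)$ so small that
\begin{equation}\label{theta}
\frac{1+\theta}{1-(s+1)\theta}\cdot\frac{\pi^2s}3<\Bigl\lfloor\frac{\pi^2s}3\Bigr\rfloor+1.
\end{equation}
Put $k_0=\sqrt{dC_0/\theta}$, and choose $0<\theta'\le\theta$ with $e^{\theta/\theta'}>\max(k_0,C_0)$. Let $\mathcal F$ consist of
\begin{enumerate}
\item the points $kR$, where $|k|\le k_0$ and $R\in E(K)$ is not $\theta'$-regular, and
\item the points occurring in the pairs of lemma \ref{gcd} for the parameter $\theta/4d$.
\end{enumerate}
This set does not depend on $S$, and its size is bounded in terms of $d$ and $s$. Every point outside it is $\theta'$-regular.

Let $\rho_v(P)$ be the weight of the layers of $A(P)$ over $v$. Put
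$$B_v=\{P\in E(K)\setminus\mathcal F:\ \rho_v(P)\ge\theta\hh(P)\}.$$
We claim that for every finite place $v$,
\begin{equation}\label{zeta}
\sum_{P\in B_v}\frac{\rho_v(P)}{\hh(P)}\le(1+\theta)\frac{\pi^2}3.
\end{equation}

We may assume $B_v\ne\emptyset$. Let $p$ be the residue characteristic of $v$, and let $\ell$ be the weight of a layer over $v$. For $P\in B_v$ we have $\ell\le\rho_v(P)\le\min(d\ell,\log p)$. In particular $\log p\ge\theta/\theta'$, so $p>\max(k_0,C_0)$. Also $\hh(P)\le d\ell/\theta$ and $H(P)\le2d\ell/\theta$.

Any two points of $B_v$ share the layer $(v,1)$, so they are linearly dependent by the definition of $\mathcal F$. The torsion of $\Gamma_{(v,1)}$ is $p$-primary, hence trivial because $p>C_0$. Thus $B_v$ generates an infinite cyclic group $\Z R\subset\Gamma_{(v,1)}$.

By corollary \ref{regular}(2) we have $\hh(R)\ge\ell/C_0$. So every $P=kR\in B_v$ has $|k|\le k_0$. It follows that $R$ is $\theta'$-regular, since otherwise $P\in\mathcal F$. As $k$ is prime to $p$, multiplication by $k$ preserves depth in the formal group. Hence
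$$\rho_v(P)=\rho_v(R)\le(1+\theta)\hh(R)=(1+\theta)\hh(P)/k^2.$$
Summing over $k\ne0$ proves (\ref{zeta}).

Finally let $P\in\calp(E,S)\setminus\mathcal F$. Then $\sum_{v\in S}\rho_v(P)=\rho(P)\ge(1-\theta)\hh(P)$. Removing the places with $P\notin B_v$, we obtain
$$\sum_{v\in S:\ P\in B_v}\frac{\rho_v(P)}{\hh(P)}\ge1-(s+1)\theta.$$
Sum this over $P$ and apply (\ref{zeta}) to each $v$. The integer $\#(\calp(E,S)\setminus\mathcal F)$ is then at most the left side of (\ref{theta}), and so it is at most $\pi^2s/3$. \qed

\end{document}
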